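# Critical Block Size for the Estimation of High-Dimensional Pure Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A joint measurement on $n$ copies of an unknown pure state in dimension $d$ can estimate it with fidelity $(n+1)/(n+d)$. When $n\gg d$, measuring the copies one at a time is known to be almost as good. Here we determine how many copies must be measured together when $n\le d$. Adaptive measurements on $t$ copies at a time retain a nonvanishing fraction of the optimal fidelity if and only if $t$ is at least of order $\min\{n,d/n\}$. Moreover, every separable measurement, and hence every protocol based on local operations and classical communication, has fidelity $O(1/d+n^2/d^2)$. The advantage of joint measurements can therefore be exponential in the number of qubits, even for pure states. Adaptivity also matters: with $n=\alpha d$ and $d\to\infty$, nonadaptive single-copy measurements have fidelity $O(e^{-c/\sqrt\alpha})$, whereas adaptive ones reach $e^{-C\ln^2(2/\alpha)}$. The upper bounds are derived from a Gaussian integral representation of the fidelity and hold in every finite dimension.

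## I. Introduction

Peres and Wootters [1] asked whether identically prepared quantum systems reveal more about their state when they are measured together than when they are measured separately. The question has practical weight, because a joint measurement requires a quantum memory holding all the copies involved.

In this work we focus on its basic instance. A unit vector $\psi$ is drawn uniformly from $\mathbb C^d$, the observer measures $\psi^{\otimes n}$ and outputs a unit vector $u$, and performance is given by the fidelity $\mathsf E|u^H\psi|^2$. Massar and Popescu [2] found the optimum for $d=2$ and showed that separate measurements miss it for $n=2$. In general dimension, Hayashi [3] and Bruß and Macchiavello [4] obtained the optimum
$$
F_{\rm col}=\frac{n+1}{n+d}. \tag{1}
$$

Many later results show that the gap is small for pure states. Gill and Massar [5] and Bagan *et al.* [6] show that, in fixed dimension, separate measurements attain the leading term of the optimal error as $n\to\infty$. Kueng *et al.* [7] and Guţă *et al.* [8] reach any fixed accuracy with $O(d)$ nonadaptive single-copy measurements, which is the order required by (1). Grewal *et al.* [9] obtain nearly optimal pure-state tomography with nonadaptive Pauli measurements.

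Large gaps are known for mixed states. Chen *et al.* [10] establish the cost of single-copy measurements and study when adaptivity reduces it. Chen, Li and Liu [11] give a tradeoff for measurements on $t$ copies at a time. Keskin *et al.* [12] prove tight lower bounds in that model, and Nayak and Zhou [13] treat low-rank states. These works concern accurate reconstruction, where for pure states the choice $t=1$ is already optimal up to constants.

Two other lines of work concern few samples. Chen *et al.* [14] and Harrow [15] show that local measurements cannot distinguish a random pure state from the maximally mixed state when $n\ll\sqrt d$. This approach ends at $n\asymp\sqrt d$, where the two become distinguishable. Mondelli and Montanari [16] find the weak recovery threshold for phase retrieval with independent Gaussian sensing vectors, which is one fixed design.

To our knowledge, it has remained open whether separate measurements always attain a constant fraction of (1) and, if not, what block size is needed. The contributions of this paper are the following.

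- We determine the block size. Adaptive $t$-copy measurements attain a nonvanishing fraction of (1) exactly when $t=\Omega(\min\{n,d/n\})$ (Theorem 1).
- We show that nonadaptive measurements approach (1) once $t\gg d/n$. Below that scale they can be superpolynomially worse than adaptive ones (Theorem 2 and Section VI).
- We bound the fidelity of every separable measurement by $O(1/d+n^2/d^2)$ (Theorem 3). This covers protocols that return to the same copy arbitrarily often.

### A. Notation and basic results

The symbols $C,c$ denote positive absolute constants, which may change between occurrences. We write $v\cdot w=\sum_kv_kw_k$, without conjugation. The Euclidean and Frobenius norms are $\|\cdot\|$, and the operator norm is $\|\cdot\|_{\rm op}$. Gamma laws have unit scale.

For $x\in\mathbb C^d$, let $r=\|x\|^2$ and $\gamma(dx)=\pi^{-d}e^{-r}dx$. The norm of $L^2(\gamma)$ is $\|\cdot\|_\gamma$. The Wirtinger derivatives are $\partial_k$ and $\bar\partial_k$. For a vector function $h$ we set $(\partial h)_{kl}=\partial_lh_k$ and $\|\nabla h\|^2=\|\partial h\|^2+\|\bar\partial h\|^2$.

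A function $g$ has *degree* $s$ if $g(\rho x)=\rho^sg(x)$ for $\rho>0$. It has *charge* $q$ if $g(e^{{\rm i}\theta}x)=e^{{\rm i}q\theta}g(x)$, in which case $(x\cdot\partial-\bar x\cdot\bar\partial)g=qg$.

In $L^2(\gamma)$, the adjoints of $\partial_k$ and $\bar\partial_k$ are $x_k-\bar\partial_k$ and $\bar x_k-\partial_k$. Hence, for $g$ of charge $q$,
$$
\|\partial g\|_\gamma^2-\|\bar\partial g\|_\gamma^2=q\|g\|_\gamma^2 . \tag{2}
$$
Similarly, for a holomorphic polynomial $g$ and a unit vector $v$ (see [17]),
$$
\|(v^Hx)g\|_\gamma^2=\|g\|_\gamma^2+\|v\cdot\partial g\|_\gamma^2 . \tag{3}
$$

If $W$ is an $N\times M$ matrix of independent standard complex Gaussian entries, then
$$
P\big(\|W\|_{\rm op}>\sqrt N+C(\sqrt M+s)\big)\le2e^{-s^2},\qquad s\ge0. \tag{4}
$$
This follows from the real case [18, Th. 4.6.1], since $W$ is the product of the real matrix $\sqrt2\,[\operatorname{Re}W,\operatorname{Im}W]$ and an isometry.

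## II. Measurement model

### A. Classes of protocols

A *$t$-copy protocol* performs a sequence of positive operator-valued measurements (POVMs). Each acts on at most $t$ fresh copies, at most $n$ copies are used in total, and only classical information is stored between measurements. The protocol is *adaptive* if its POVMs and block sizes may depend on earlier outcomes. Classical randomness is allowed.

We denote the suprema of the fidelity over adaptive and nonadaptive $t$-copy protocols by $F_{\rm ad}$ and $F_{\rm na}$. The corresponding *efficiencies* are
$$
\eta_{\rm ad}=F_{\rm ad}/F_{\rm col},\qquad \eta_{\rm na}=F_{\rm na}/F_{\rm col}.
$$

A POVM on all $n$ copies is *separable* if it can be refined into tensor products of positive single-copy operators. This class includes local operations with classical communication (LOCC). Its optimal fidelity is $F_{\rm sep}$.

Unless otherwise stated, $d\ge2$ and $1\le t\le n\le d$. We define
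$$
\alpha=\frac nd,\qquad \delta=\frac{nt}{d},\qquad t_*=\min\Big\{n,\frac dn\Big\}.
$$

### B. Normalizations

The following reductions are used for the upper bounds on $\eta_{\rm ad}$ and $\eta_{\rm na}$.

First, we fix the classical randomness, since fidelity is an average over it. Next, we simulate the protocol with $\lceil n/t\rceil$ blocks of exactly $2t$ copies. Within each block, we run the original protocol until it has consumed at least $t$ copies or has stopped. This preserves nonadaptivity and changes $n$ and $t$ by factors of at most $4$.

After renaming, we may thus assume $m$ rounds of exactly $t$ copies, with $n=mt$. We may also assume $\delta\le1/8$, since otherwise the claimed bounds follow from $\eta\le1$. In particular $d\ge8$.

Finally, we restrict each POVM to the symmetric subspace and refine it to rank one. The outcome of round $i$ then specifies a unit symmetric tensor $\varphi_i$. The POVM is described by a finite measure $\nu_i$, depending on the past, such that
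$$
\int|\varphi_i^H\xi|^2\,d\nu_i=\|\xi\|^2\quad\text{for every symmetric tensor }\xi. \tag{5}
$$

## III. Fidelity and score functions

### A. Gaussian representation

Write $\psi=x/\sqrt r$ with $x\sim\gamma$, and set
$$
f_i(x)=\varphi_i^Hx^{\otimes t},\qquad p_i(x)=|f_i(x)|^2r^{-t}.
$$
The joint law of $x$ and the outcomes is $\gamma(dx)\prod_ip_i(x)\,d\nu_i$. Let $\mathcal F_i$ be generated by $x$ and the first $i$ outcomes. Let $\mathsf E_i$ denote integration of the $i$th outcome against $p_i\,d\nu_i$.

The variable $r$ has law Gamma$(d)$ and is independent of $\psi$ and the outcomes. Thus $\mathsf Er^{-s}\le Cd^{-s}$ for $s=1,2,3$, and
$$
\mathsf E\big[\|g\|^2/r\big]=\mathsf E\|g\|^2/d\quad\text{if }g\text{ has degree one in }x. \tag{6}
$$
Define
$$
h=uu^Hx,\qquad \lambda=\mathsf E\|h\|^2=\mathsf E[\bar x\cdot h].
$$
The fidelity of the protocol is $\lambda/d$, so its efficiency is at most $2\lambda/n$.

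We use the scores and their second-order counterparts,
$$
a_i=\frac{\partial p_i}{p_i},\qquad (B_i)_{kl}=\frac{\partial_k\partial_lp_i}{p_i},\qquad A_i=\sum_{j<i}a_j .
$$
Since $a_i=\partial f_i/f_i-t\bar x/r$, we have, where $f_i\neq0$,
$$
a_i\cdot x=0,\qquad \bar\partial_l(a_i)_k=-\frac trP_{lk},\qquad P=I-\frac{xx^H}{r}. \tag{7}
$$

**Lemma 1.** *For every $x\ne0$, every past, and every $w\in\mathbb C^d$,*
$$
\mathsf E_ia_i=0,\qquad \mathsf E_i|a_i\cdot w|^2\le\frac tr\|w\|^2,\qquad \mathsf E_i\|B_iw\|^2\le\frac{t^2d}{r^2}\|w\|^2 .
$$

*Proof:* See Appendix A. ∎

The Cauchy–Schwarz inequality and martingale orthogonality give, for any vector function $g$,
$$
\|\mathsf E_i[g\,a_i^T]\|^2\le\frac tr\,\mathsf E_i\|g\|^2,\qquad \mathsf E\big[\|A_i\|^2\mid x\big]\le\frac{nd}r. \tag{8}
$$
The first inequality also holds with $\bar a_i$ in place of $a_i$.

### B. Increments of the estimator

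Let $h_i=\mathsf E[h\mid\mathcal F_i]$ and $\Delta_i=h_i-h_{i-1}$. For fixed outcomes, these functions have degree one and are smooth on $x\ne0$.

**Lemma 2.** *We have $\sum_i\mathsf E\|\Delta_i\|^2\le\lambda$, and*
$$
\lambda=1+\sum_i\mathsf E[\Delta_i\cdot a_i], \tag{9}
$$
$$
\sum_i\mathsf E\|\nabla\Delta_i\|^2\le2+5\alpha\lambda . \tag{10}
$$

*Proof:* The first claim is martingale orthogonality. Put
$$
Y_j=\mathsf E_j[\Delta_ja_j^T],\qquad T=uu^H+\sum_jY_j .
$$
Differentiating $h_i=\int h\prod_{j>i}p_j\,d\nu_j$ and using $\mathsf E_ja_j=0$ gives
$$
\partial h_i=\mathsf E\Big[uu^H+h\sum_{j>i}a_j^T\,\Big|\,\mathcal F_i\Big]=\mathsf E[T\mid\mathcal F_i]-\sum_{j\le i}Y_j .
$$
Gaussian integration by parts yields $\lambda=\mathsf E[\bar x\cdot h_0]=\mathsf E\operatorname{Tr}\partial h_0=\mathsf E\operatorname{Tr}T$. This is (9).

By (6) and (8), $\sum_j\mathsf E\|Y_j\|^2\le t\lambda/d$. Hence $\mathsf E\|\sum_jY_j\|^2\le\alpha\lambda$. Moreover,
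$$
\partial\Delta_i=\big(\mathsf E[T\mid\mathcal F_i]-\mathsf E[T\mid\mathcal F_{i-1}]\big)-Y_i ,
$$
and the two terms are orthogonal because $Y_i$ is $\mathcal F_{i-1}$-measurable. Therefore
$$
\sum_i\mathsf E\|\partial\Delta_i\|^2\le\mathsf E\|T\|^2+\alpha\lambda\le2+3\alpha\lambda.
$$
For $\bar\partial$, the same computation applies with $\bar a_j$ and without the term $uu^H$. It contributes at most $2\alpha\lambda$. ∎

### C. Correlation of the score with a slowly varying function

Identity (9) is of van Trees type [19]. Applying the Cauchy–Schwarz inequality to it gives only $\lambda=O(n)$, which is the order of (1). However, (10) says that the $\Delta_i$ vary slowly with $x$. The next lemma uses the invariance of the likelihood under a global phase to show that such functions are nearly uncorrelated with the score.

**Lemma 3.** *Let $L\ge t$ and $\chi_i=(1+\|a_i\|^2/L)^{-1}$. Then*
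$$
\big|\mathsf E[\chi_i\,a_i\cdot\Delta_i]\big|\le C\sqrt{Lt}\,\Big(\mathsf E\|\nabla\Delta_i\|^2+\alpha\,\mathsf E\|\Delta_i\|^2\Big)^{1/2}, \tag{11}
$$
$$
\mathsf E\big[(1-\chi_i)^2\|a_i\|^2\big]\le Ct\sqrt{t/L}. \tag{12}
$$

*Proof:* See Appendix B. ∎

## IV. Critical block size

**Theorem 1.** *For $1\le t\le n\le d$,*
$$
\exp\Big[-C\ln^2\Big(2+\frac{t_*}t\Big)\Big]\;\le\;\eta_{\rm ad}\;\le\;C\Big[\Big(\frac{nt}d\Big)^{1/3}+\Big(\frac tn\Big)^{1/4}\Big].
$$
*In particular, along any sequence of parameters, $\eta_{\rm ad}\to0$ if and only if $t/t_*\to0$.*

*Proof:* In (9), split $a_i=\chi_ia_i+(1-\chi_i)a_i$. Lemmas 2 and 3, with the Cauchy–Schwarz inequality over $i$, give
$$
\lambda\le1+C\sqrt{nL(1+\alpha\lambda)}+C\sqrt{n\lambda}\,(t/L)^{1/4}.
$$
Put $L=Kt$ with $K\ge1$ and solve for $\lambda$:
$$
\frac\lambda n\le C\Big(\sqrt{Kt/n}+K\delta+K^{-1/2}\Big).
$$
The choice $K=\min\{\delta^{-2/3},(n/t)^{1/2}\}$ proves the upper bound. The lower bound is proved in Appendix D. ∎

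**Remark 1.** The critical size is not monotone in $n$. For $n\le\sqrt d$, a constant fraction of all the copies must be measured together. Beyond that point the requirement decreases as $d/n$, and it becomes bounded at $n\asymp d$.

## V. Nonadaptive and separable measurements

**Theorem 2.** *For $1\le t\le n\le d$,*
$$
\max\Big\{\frac tn,\;1-C\sqrt{\frac d{nt}}\Big\}\;\le\;\eta_{\rm na}\;\le\;C\Big[\exp\Big(-c\sqrt{\frac d{nt}}\Big)+\sqrt{\frac tn}\Big].
$$

*Proof:* See Appendix C for the lower bound and Appendix E for the upper bound. ∎

**Remark 2.** Fix a target efficiency $\eta_0\in(0,1)$. By Theorems 1 and 2, the smallest block size attaining it is $\Theta(t_*)$, with or without adaptivity. The implied constants depend only on $\eta_0$.

For single copies, a stronger bound than that of Theorem 1 holds for a larger class of measurements.

**Theorem 3.** *For all $n\ge1$ and $d\ge2$,*
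$$
F_{\rm sep}\le\frac{1+(1+Cn/\sqrt d)^2}{n+d}.
$$

*Proof:* See Appendix F. ∎

**Remark 3.** If $n=o(\sqrt d)$, then $F_{\rm sep}=(2+o(1))/d$, which one copy already achieves. For a state of $q$ qubits and $n=2^{q/2}$, the separable fidelity is $\Theta(2^{-q})$, while (1) is $\Theta(2^{-q/2})$.

## VI. Analytic example: Single copies in the proportional regime

Let $t=1$ and $d\to\infty$ with $n/d\to\alpha\in(0,1]$. The table lists the resulting bounds on the limiting fidelity. It also lists the number of copies needed for a small fixed fidelity $\epsilon$.

| Measurement | Fidelity | Copies for fidelity $\epsilon$ |
|---|---|---|
| Collective | $\alpha/(1+\alpha)$ | $\epsilon d/(1-\epsilon)$ |
| Separable | $\le C\alpha^2$ | $\ge c\sqrt\epsilon\,d$ |
| Adaptive single-copy | $\ge e^{-C\ln^2(2/\alpha)}$ | $\le d\,e^{-c\sqrt{\ln(1/\epsilon)}}$ |
| Nonadaptive single-copy | $\le Ce^{-c/\sqrt\alpha}$ | $\ge c\,d/\ln^2(1/\epsilon)$ |

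As $\epsilon\to0$, adaptivity reduces the number of copies by an unbounded factor. Joint measurement reduces it by a further unbounded factor.

## VII. Conclusions

We have shown that $\Theta(\min\{n,d/n\})$ copies must be measured together, and that this many suffice, to retain a constant fraction of the optimal fidelity for a pure state when $n\le d$. Thus the near optimality of nonadaptive single-copy measurements does not extend to $n\ll d$.

Two finer questions are not settled here. The first is the rate at which $\eta_{\rm ad}$ decays below the critical size, where our upper bound is polynomial and our lower bound is quasi-polynomial. The second is whether the upper bound of Theorem 1 extends, for $t>1$, to protocols that revisit a block.

## Appendix

### A. Proof of Lemma 1

We omit the index $i$ on $p,f,\varphi,a,B$. Differentiating $\int p\,d\nu=1$ gives $\mathsf E_ia=0$, because $\partial p=0$ wherever $p=0$.

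Put $y=x/r$, so that $p=\bar f\,\varphi^Hy^{\otimes t}$. Since $\partial\bar f=0$, (5) gives
$$
\mathsf E_i|\mathcal Dp/p|^2\le r^t\|\mathcal D\,y^{\otimes t}\|^2
$$
for $\mathcal D=w\cdot\partial$ and for $\mathcal D=\partial_k(w\cdot\partial)$. By scaling and unitary covariance, it suffices to evaluate the right side at the basis vector $x=e_1$.

For $k,l\ge2$, let $\xi_k$ be the sum of the $t$ tensors obtained by replacing one factor of $e_1^{\otimes t}$ by $e_k$. Define $\xi_{kl}$ likewise, replacing an ordered pair of distinct factors by $e_k,e_l$. At $x=e_1$,
$$
\partial_1y^{\otimes t}=\partial_1^2y^{\otimes t}=0,\qquad \partial_ky^{\otimes t}=-\partial_1\partial_ky^{\otimes t}=\xi_k,\qquad \partial_k\partial_ly^{\otimes t}=\xi_{kl}.
$$
The two families are mutually orthogonal. In terms of Kronecker symbols,
$$
\xi_k^H\xi_l=t\delta_{kl},\qquad \xi_{kl}^H\xi_{k'l'}=t(t-1)(\delta_{kk'}\delta_{ll'}+\delta_{kl'}\delta_{lk'}).
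$$
Writing $w=(w_1,w')$, we obtain $\mathsf E_i|a\cdot w|^2\le t\|w'\|^2$ and
$$
\mathsf E_i\|Bw\|^2\le t(d-1)|w_1|^2+[t+t(t-1)d]\,\|w'\|^2\le t^2d\|w\|^2 .\qquad∎
$$

### B. Proof of Lemma 3

Fix the first $i$ outcomes and omit the index $i$. Let $\ell=\prod_{j<i}p_j$, so that $\partial\ell=\ell A$ and $\bar\partial\ell=\ell\bar A$. Set $\Phi=\chi\,\partial p$. This vector function has charge $-1$.

*Regularity.* With $b=\partial f-tf\bar x/r$, we have
$$
\Phi=r^{-t}\,\frac{|f|^2\bar f\,b}{|f|^2+\|b\|^2/L}.
$$
As a function of $(f,b)$, the fraction is smooth away from zero and homogeneous of degree two, so it is continuously differentiable. Hence $\Phi$ is $C^1$ on $x\ne0$. It is bounded, and its derivatives are $O(1/r)$ near the origin and bounded at infinity. The integrations by parts below therefore have no boundary terms. The zero set of $p$ has Lebesgue measure zero.

*Derivative bounds.* Let $U=\bar\partial\Phi/p$ and $V=\partial\Phi/p$. From (7) and $\partial a=B-aa^T$,
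$$
V=\chi B+a(\partial\chi)^T,\qquad U=\chi\Big(aa^H-\frac trP^T\Big)+a(\bar\partial\chi)^T,
$$
$$
\partial\chi=-\frac{\chi^2}L\Big(B\bar a-\|a\|^2a-\frac tr\bar Pa\Big),\qquad \bar\partial\chi=\overline{\partial\chi}. \tag{13}
$$
Define
$$
R(w)=\|Bw\|+\sqrt L\,|a\cdot w|+\frac tr\|w\|.
$$
The matrix $B$ is symmetric, $\chi\|a\|^2/L=1-\chi$, and $\chi\|a\|\le\sqrt L$. Hence $\|a\|\,|w\cdot\partial\chi|\le R(w)$, and
$$
\|Vw\|\le2R(w),\qquad \|U\bar w\|\le2R(w).
$$
By Lemma 1,
$$
\mathsf E_iR(w)^2\le3\Big(\frac{2t^2d}{r^2}+\frac{Lt}r\Big)\|w\|^2 .
$$
Apply this to the basis vectors and to $w=\bar A$, which is $\mathcal F_{i-1}$-measurable. Using (8) and $L\ge t$, we get
$$
\mathsf E\big[\|U\|^2+\|V\|^2\big]\le CLt,\qquad \mathsf E\|UA-V\bar A\|^2\le CLt\,\alpha . \tag{14}
$$

*Proof of (11).* For scalar functions, let $\{g,g'\}=\bar\partial g\cdot\partial g'-\partial g\cdot\bar\partial g'$. Integration by parts shows that
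$$
\int\{\Phi_k,\;\Delta_k\,\ell\,e^{-r}\}\,dx=0,
$$
where $k$ denotes a coordinate. Since $\Phi_k$ has charge $-1$,
$$
\{\Phi_k,e^{-r}\}=e^{-r}(x\cdot\partial-\bar x\cdot\bar\partial)\Phi_k=-\Phi_ke^{-r}.
$$
Expand the bracket by the product rule, sum over $k$, and integrate over the outcomes. This gives
$$
\mathsf E[\chi\,a\cdot\Delta]=\mathsf E\sum_{k,l}\big(U_{kl}\,\partial_l\Delta_k-V_{kl}\,\bar\partial_l\Delta_k\big)+\mathsf E\big[\Delta\cdot(UA-V\bar A)\big].
$$
Now (11) follows from (14) and the Cauchy–Schwarz inequality.

*Proof of (12).* The integral of $\sum_k\bar\partial_k[(\partial_kp-\Phi_k)\,\ell\,e^{-r}]$ vanishes. By (7), this means
$$
0=\mathsf E\Big[(1-\chi)\Big(\|a\|^2-\frac{t(d-1)}r+a\cdot\bar A\Big)-a\cdot\bar\partial\chi\Big].
$$
By (13), $a\cdot\bar\partial\chi$ differs from $\chi(1-\chi)\|a\|^2$ by at most $(1-\chi)(\|B\|+t/r)$ in modulus. Therefore
$$
\mathsf E\big[(1-\chi)^2\|a\|^2\big]\le\mathsf E\Big[(1-\chi)\Big(\frac{td}r+|a\cdot\bar A|+\|B\|\Big)\Big].
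$$
By Lemma 1 and (8), the second factor on the right has mean square at most $Ct^2$. Also $\mathsf E(1-\chi)^2\le\mathsf E\|a\|^2/L\le Ct/L$. The Cauchy–Schwarz inequality gives (12). ∎

### C. A nonadaptive protocol

Measuring a single block optimally gives fidelity $(t+1)/(t+d)$ by (1). Hence $\eta_{\rm na}\ge t/n$.

On $s$ copies, the operators $(yy^H)^{\otimes s}\gamma(dy)/s!$ form a POVM on the symmetric subspace. This is the Gaussian form of the covariant measurement in [3]. Its outcome is
$$
y=\zeta\psi+g, \tag{15}
$$
where $\zeta\in\mathbb C$ has density proportional to $|\zeta|^{2s}e^{-|\zeta|^2}$ and $g$ is an independent standard Gaussian vector in $\psi^\perp$.

**Lemma 4.** *Let $n\ge1$ be arbitrary and $d\ge2$. Split the copies into $m$ nonempty blocks, measure each as in (15), and collect the outcomes as the columns of $X$. For every $\psi$, a leading left singular vector $u$ of $X$ satisfies*
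$$
\mathsf E|u^H\psi|^2\ge\frac{n-C\sqrt{dm}}{n+m+d}.
$$

*Proof:* Write $X=\psi\zeta^T+W$ with $\psi^HW=0$, and let $\sigma=\|X\|_{\rm op}$. Since $u=Xv/\sigma$ for a unit vector $v$,
$$
1-|u^H\psi|^2\le\|W\|_{\rm op}^2/\sigma^2 .
$$
Testing $X$ on $\bar\zeta$ gives $\sigma^2\ge\|\zeta\|^2+\|W\bar\zeta\|^2/\|\zeta\|^2$. The right side has law Gamma$(n+m+d-1)$, so
$$
(\mathsf E\sigma^{-4})^{1/2}\le(n+m+d-3)^{-1}.
$$
Applying (4) to $W$ or $W^H$, whichever has more rows, gives
$$
(\mathsf E\|W\|_{\rm op}^4)^{1/2}\le d+m+C\sqrt{dm}.
$$
The Cauchy–Schwarz inequality completes the proof. ∎

For $n\le d$, take $m=\lceil n/t\rceil\le2n/t$. Dividing by (1) gives
$$
\eta_{\rm na}\ge1-C\sqrt{dm}/n\ge1-C\sqrt{d/(nt)}.
$$
This proves the lower bound of Theorem 2.

With $N$ single copies in dimension at most $D$, Lemma 4 also gives fidelity at least
$$
\tfrac12-C_0\sqrt{D/(N+1)} \tag{16}
$$
for an absolute constant $C_0\ge1$. This bound is trivially valid for $N=0$ and in dimension one.

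### D. Proof of the lower bound in Theorem 1

Since $\eta_{\rm ad}\ge t/n$, it suffices to prove
$$
\eta_{\rm ad}\ge\exp[-C\ln^2(2+1/\delta)]\qquad\text{for }n\ge2t. \tag{17}
$$
The protocol repeatedly merges pairs of vectors and keeps a merged vector when a detection suggests constructive interference. That detections establish a relative phase is a familiar effect in quantum optics [20].

*The protocol.* The integer $J$ and the intensities $\beta,\beta_*$ are specified below.

1. Measure $m=\lfloor n/(2t)\rfloor$ blocks of $t$ copies as in (15). The columns of the resulting matrix $X$ form the initial list. Put $\Lambda=\|X\|_{\rm op}^2$.
2. Repeat the following $J$ times. Replace consecutive pairs $y,y'$ of the list by $(y+y')/\sqrt2$, dropping an unpaired vector. Measure a Poisson$(\beta\Lambda)$ number of single copies with the POVM consisting of the operators $yy^H/\Lambda$, for $y$ in the new list, and one complementary element. Keep the vectors whose outcome occurs at least once.
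3. Let $E$ be the span of the final list, with projector $P_E$. Measure a Poisson$(\beta_*\Lambda)$ number of single copies, using the POVM of Appendix C on $E$ completed by $I-P_E$. Apply the estimator of Lemma 4 to the outcomes in $E$.

Each list consists of the columns of $XQ$ for some matrix $Q$ with orthonormal columns. Hence $\sum yy^H\preceq\Lambda I$, and the POVMs are valid. For the moment we ignore the limit on the number of copies.

*Parameters.* We have $\Lambda\le\|\zeta\|^2+\|W\|_{\rm op}^2$, where $\|\zeta\|^2$ has a Gamma law of shape $m(t+1)\le d$. By (4), there is a constant $C_1\ge1$ with
$$
P(\Lambda>C_1d)\le Ce^{-cd},\qquad \mathsf E\Lambda^2\le Cd^2.
$$
Let $C_2=64C_0^2C_1$, and let $J$ be the least positive integer with $(4/3)^J\ge C_2/\delta$. Set
$$
\beta=\frac{8^{-J}}{81\,t},\qquad \beta_*=\frac{\alpha}{8C_1}.
$$
Then $J\le C\ln(2+1/\delta)$. Since $1/t=\alpha/\delta$, we also have $J\beta\le\beta_*$.

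*Growth of the amplitudes.* Fix $\psi$ and call $\psi^Hy$ the amplitude of $y$. In step 2, the counts are conditionally independent Poisson variables with means $\beta|\psi^Hy|^2$. Thus, given the list length $D_j$ after $j$ repetitions, the amplitudes are independent with a common circularly symmetric law. Let $\kappa_j$ be its second moment, so that $\kappa_0=t+1$.

For $j<J$, let $Z=(\zeta+\zeta')/\sqrt2$, where $\zeta,\zeta'$ are two independent amplitudes with this law. Then
$$
\mathsf E|Z|^2=\kappa_j,\qquad \mathsf E|Z|^4=\tfrac12\mathsf E|\zeta|^4+\kappa_j^2\ge\tfrac32\kappa_j^2 .
$$

We also need upper bounds on the moments of $Z$. It is built from a vector $\omega$ of $k=2^{j+1}$ initial amplitudes, and $|Z|\le\|\omega\|$. The density of $\omega$ is proportional to
$$
e^{-\|\omega\|^2}\prod_{l=1}^k|\omega_l|^{2t}\prod_{l=1}^{k-2}\big(1-e^{-\beta|b_l\cdot\omega|^2}\big)
$$
for fixed vectors $b_l$. Each factor of the last product, divided by $\|\omega\|^2$, is nonincreasing along rays. Hence $\|\omega\|^2$ is stochastically dominated by a Gamma$(k(t+2)-2)$ variable. It follows that $\mathsf E|Z|^{2s}\le(3\cdot2^Jt)^s$ for $s=2,3$, and so
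$$
\beta\,\mathsf E|Z|^4\le t,\qquad \beta\,\mathsf E|Z|^6\le t^2/3 .
$$

Now use $v-v^2/2\le1-e^{-v}\le v$ and, inductively, $\kappa_j\ge t$. The survival probability satisfies $\mathsf E[1-e^{-\beta|Z|^2}]\ge\beta t/2$, and
$$
\kappa_{j+1}=\frac{\mathsf E[|Z|^2(1-e^{-\beta|Z|^2})]}{\mathsf E[1-e^{-\beta|Z|^2}]}\ge\frac{\frac32\kappa_j^2-\frac16t^2}{\kappa_j}\ge\frac43\kappa_j .
$$
In addition, $\mathsf ED_{j+1}\ge(\beta t/4)(\mathsf ED_j-1)$. With $\varepsilon=(\beta t/4)^J\ge e^{-CJ^2}$, we conclude that
$$
\kappa_J\ge\max\{t,\;C_2/\alpha\},\qquad \mathsf ED_J\ge m\varepsilon-1. \tag{18}
$$

*The final estimate.* Let $\rho=\|P_E\psi\|^2$. Then $\Lambda\rho\ge\sum|\psi^Hy|^2$, where the sum is over the final list. The number $N$ of outcomes in $E$ is Poisson$(\beta_*\Lambda\rho)$, so $\mathsf E(N+1)^{-1}\le(\beta_*\Lambda\rho)^{-1}$.

By (16), the fidelity conditional on steps 1 and 2 is at least
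$$
\frac\rho2-C_0\sqrt{\frac{\rho D_J}{\beta_*\Lambda}}\;\ge\;\frac\rho4-\frac{C_0^2D_J}{\beta_*\Lambda}.
$$
By (18), $C_0^2/\beta_*\le\kappa_J/8$. Therefore
$$
\mathsf E\big[\Lambda|u^H\psi|^2\big]\ge\frac{\kappa_J}8\,\mathsf ED_J\ge\frac{n\varepsilon}{32}-\frac t8 . \tag{19}
$$

*The copy budget.* Stop with an arbitrary output if steps 2 and 3 request more than $n/2$ copies. Let $\mathcal B$ be the event that this happens or that $\Lambda>C_1d$. When $\Lambda\le C_1d$, the number requested is Poisson with mean at most $n/4$. Hence $P(\mathcal B)\le Ce^{-cn}$. Since $d\le n^2/\delta$,
$$
\mathsf E[\Lambda\,1_{\mathcal B}]\le Cd\,e^{-cn}\le C/\delta.
$$

Subtracting this from (19) and dividing by $C_1d$ bounds the fidelity of the stopped protocol from below. We obtain
$$
\eta_{\rm ad}\ge c\varepsilon-C(1+1/\delta)\,t/n .
$$
Since $t/n\le\eta_{\rm ad}$, it follows that $\eta_{\rm ad}\ge c\varepsilon/(1+1/\delta)$. This proves (17). ∎

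### E. Proof of the upper bound in Theorem 2

We need a Poincaré inequality for functions of charge one.

**Lemma 5.** *Let $f$ be a homogeneous holomorphic polynomial of degree $N\ge1$. Let $g$ be smooth on $x\ne0$, with degree one and charge one. Then*
$$
\int|g|^2\,|f|^2r^{-N}d\gamma\le16(N+1)\int\|\nabla g\|^2\,|f|^2r^{-N}d\gamma .
$$

*Proof:* Removing the factor $r^{-N}$ multiplies the ratio of the left integral to the right one by $(d+N)/d\ge1$. It is therefore enough to prove the inequality without that factor.

Normalize $\|gf\|_\gamma=1$ and put $\varepsilon=\|f\nabla g\|_\gamma$. The functions $gf$ and $\bar gf$ have charges $N+1$ and $N-1$. By (2),
$$
\|\partial(gf)\|_\gamma^2\ge N+1,\qquad \|\partial(\bar gf)\|_\gamma^2\le N-1+\varepsilon^2 .
$$
Each of these two norms differs from $\|g\,\partial f\|_\gamma$ by at most $\varepsilon$. If $\varepsilon\le1$, then
$$
2\varepsilon\ge\sqrt{N+1}-\sqrt N\ge\frac1{2\sqrt{N+1}},
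$$
which is the claim. If $\varepsilon>1$, the claim is immediate. ∎

For a nonadaptive protocol, the outcomes are independent given $x$. We use the Hoeffding–Efron–Stein decomposition [21]:
$$
h=\sum_{S\subseteq\{1,\dots,m\}}h_S,\qquad h_S=\prod_{i\in S}(1-\mathsf E_i)\prod_{i\notin S}\mathsf E_i\;h .
$$
Define
$$
w_s=\sum_{|S|=s}\mathsf E\|h_S\|^2,\qquad v_s=\sum_{|S|=s}\mathsf E\|(uu^H)_S\|^2 .
$$
By orthogonality, $\sum_sw_s=\lambda$ and $\sum_sv_s=1$.

Let $K_ig=\mathsf E_i[g\,a_i^T]$. Then $\partial\mathsf E_i=\mathsf E_i\partial+K_i$ and $K_i\mathsf E_i=0$. The product rule gives
$$
\partial h_S=(uu^H)_S+\sum_{i\notin S}K_ih_{S\cup\{i\}}-\sum_{i\in S}K_ih_S .
$$
The formula for $\bar\partial h_S$ has $\bar a_i$ in place of $a_i$ and lacks the first term. By (6) and (8), $\mathsf E\|K_ig\|^2\le(t/d)\,\mathsf E\|g\|^2$ for $g$ of degree one. Consequently, for $1\le s\le m$,
$$
\sum_{|S|=s}\mathsf E\|\nabla h_S\|^2\le3v_s+6\alpha(s+1)w_{s+1}+6\alpha s\,w_s .
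$$

Fix the outcomes in $S$, and apply Lemma 5 to each coordinate of $h_S$ with $f=\prod_{i\in S}f_i$ and $N=st$. Integrating over these outcomes and summing over $S$ gives
$$
w_s\le96\,st\,v_s+384\,s^2\delta\,w_{s+1}+192\,s^2\delta\,w_s .
$$
This also holds for $s>m$, where $w_s=0$.

Let $s_0=\lfloor(1536\,\delta)^{-1/2}\rfloor$. For $1\le s\le s_0$, we get $w_s\le192\,st\,v_s+w_{s+1}/2$. Iterating, and using $s2^{1-s}\le1$,
$$
w_1\le192\,t+2^{-s_0}\lambda .
$$

Finally, $a_i$ is centered and depends only on $x$ and the $i$th outcome. Thus (9) becomes
$$
\lambda=1+\sum_i\mathsf E[h_{\{i\}}\cdot a_i]\le1+\sqrt{2nw_1}.
$$
It follows that $\lambda\le C\sqrt{nt}+Cn2^{-s_0}$, which proves the bound. ∎

### F. Proof of Theorem 3

Refine the POVM so that an outcome specifies unit vectors $v_1,\dots,v_n$, with
$$
\int\bigotimes_iv_iv_i^H\,d\nu=I. \tag{20}
$$
Put $z_i=v_i^Hx$, $f=\prod_iz_i$, and $Z_n=d(d+1)\cdots(d+n-1)$. The outcome has law $\|f\|_\gamma^2\,d\nu/Z_n$. By (3), the fidelity is
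$$
\frac{1+\mathsf E\mu}{n+d},\qquad \mu=\frac{\|u\cdot\partial f\|_\gamma^2}{\|f\|_\gamma^2}. \tag{21}
$$

*Reduction to two Gram matrices.* Let $V=[v_1,\dots,v_n]$ and $G=V^HV$. Let $M$ be the Gram matrix in $L^2(\gamma)$ of the polynomials $\xi_i=f/(z_i\|f\|_\gamma)$. Then $\mu=u^HVMV^Hu$. By (2), $\operatorname{Tr}(GM)=\|\partial f\|_\gamma^2/\|f\|_\gamma^2=n$. By (3),
$$
\varepsilon_i:=1-M_{ii}=\|v_i\cdot\partial\xi_i\|_\gamma^2\ge0 .
$$

Put $Q=\|G^{1/2}M^{1/2}-I\|^2$. Then $\mu\le\|G^{1/2}M^{1/2}\|_{\rm op}^2\le(1+\sqrt Q)^2$. Since $\operatorname{Tr}G=\operatorname{Tr}(GM)=n$ and $\operatorname{Tr}M\le n$,
$$
Q=\sum_i\varepsilon_i+\|G^{1/2}-M^{1/2}\|^2\le\sum_i\varepsilon_i+4(n-\operatorname{Tr}G^{1/2})+4(n-\operatorname{Tr}M^{1/2}). \tag{22}
$$
It remains to show that $\mathsf EQ\le Cn^2/d$.

*Two exact averages.* For $i\ne j$, let $m_{ij}=\|f/(z_iz_j)\|_\gamma^2/\|f\|_\gamma^2$. Take the trace of (20) against the identity on copy $i$ and $xx^H$ on the other copies. Do the same with the swap on copies $i,j$, whose trace is $d$. Integrating over $\gamma$ gives
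$$
\mathsf E\varepsilon_i=1-\frac{dZ_{n-1}}{Z_n}\le\frac nd,\qquad \mathsf E\big[|G_{ij}|^2m_{ij}\big]=\frac{dZ_{n-2}}{Z_n}\le\frac1d . \tag{23}
$$

*Deterministic bounds.* Let $S=\{i:\varepsilon_i\le1/16\}$, so that $|S|\ge n-16\sum_i\varepsilon_i$. Denote the corresponding principal submatrices by $G_S$ and $M_S$.

For $i\in S$, expand $\xi_i=\sum_kz_i^kg_k$, where the $g_k$ depend only on the coordinates orthogonal to $v_i$. The terms are orthogonal, and $\varepsilon_i=\sum_kk\|z_i^kg_k\|_\gamma^2$. Hence $\|g_0\|_\gamma^2\ge1-2\varepsilon_i$. This has two consequences.

First, $g_0$ is orthogonal to every $\xi_j$ with $j\ne i$, since $z_i$ divides $\xi_j$. The distance of $\xi_i$ from the span of those polynomials is therefore at least $\|g_0\|_\gamma$. Thus $M_S$ is invertible and
$$
(M_S^{-1})_{ii}\le(1-2\varepsilon_i)^{-1}\le1+3\varepsilon_i.
$$
Eigenvalue interlacing and the inequality $\sqrt y\ge(3-1/y)/2$ give
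$$
\operatorname{Tr}M^{1/2}\ge\operatorname{Tr}M_S^{1/2}\ge|S|-\tfrac32\sum_i\varepsilon_i . \tag{24}
$$

Second, consider the probability measure $|f|^2d\gamma/\|f\|_\gamma^2$. Under it, $|z_i|^2$ is a mixture of Gamma laws, and Gamma$(2)$ has weight $\|g_0\|_\gamma^2\ge7/8$. Hence $|z_i|^2>4$ has probability at most $1/8+5e^{-4}<1/4$. Since $m_{ij}$ is the mean of $|z_iz_j|^{-2}$ under this measure, we have $m_{ij}\ge1/32$ for distinct $i,j\in S$. Interlacing and the inequality $\sqrt y\ge(3y-y^2)/2$ now give
$$
\operatorname{Tr}G^{1/2}\ge|S|-\frac12\sum_{i\ne j\in S}|G_{ij}|^2\ge|S|-16\sum_{i\ne j}|G_{ij}|^2m_{ij}. \tag{25}
$$

Substituting (24) and (25) into (22) and using (23), we obtain $\mathsf EQ\le Cn^2/d$. Therefore $\mathsf E\mu\le(1+Cn/\sqrt d)^2$, and (21) proves the theorem. ∎
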